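\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the {\L}ojasiewicz--Simon inequality\\ for the free boundary Willmore problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the {\L}ojasiewicz--Simon inequality of Dall'Acqua, Rupp, Sch\"atzle and Schlierf for the Willmore energy with free boundary. In suitable explicit coordinates, the admissible surfaces form an open subset of a linear space, and the energy is the squared norm of a second order operator. The only elliptic theory required is that of the Neumann Laplacian. The inequality is obtained in a larger neighborhood and with the $L^1$-norm of the gradient. We also reprove the underlying abstract inequality and the stability of the flow.
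\end{abstract}

\section{Introduction and main results}

Throughout, $\Sigma$ is a compact oriented surface with $\partial\Sigma\neq\emptyset$. An immersion $f\colon\Sigma\to\R^3$ has induced metric $g$, area measure $\mu$, unit normal $\nu$, outer conormal $\eta$, second fundamental form $A_{ij}=\langle\partial_{ij}f,\nu\rangle$ with trace-free part $A^0$, and mean curvature $H=g^{ij}A_{ij}$. Its \emph{Willmore energy} and the corresponding $L^2$-gradient are
\[
\W(f)=\frac14\int_\Sigma H^2\dd\mu,\qquad \nabla\W(f)=\frac12\big(\Delta_gH+|A^0|^2H\big)\nu .
\]
For closed surfaces, Chill, Fa\v{s}angov\'a and Sch\"atzle \cite{CFS} proved a {\L}ojasiewicz--Simon inequality for $\W$ and deduced that local minimizers are stable under the gradient flow. Dall'Acqua, Rupp, Sch\"atzle and Schlierf \cite{DRSS} extended these results to surfaces with free boundary. Their method has since been adapted to Dirichlet conditions \cite{BS}.

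The purpose of this note is a simpler proof of the free boundary inequality \cite[Theorem~1.3]{DRSS}, together with the abstract theorem on which it rests. No result of \cite{DRSS} is used.

\subsection{The abstract gradient inequality}

{\L}ojasiewicz \cite{Loj} showed that a real analytic function $e$ near $0\in\R^n$ satisfies
\begin{equation}\label{eq:loj}
|e(k)-e(0)|^{1-\theta}\le C|e'(k)|\qquad\text{for $k$ near $0$,}
\end{equation}
with some $\theta\in(0,\frac12]$ and $C<\infty$. Infinite dimensional versions go back to Simon \cite{Simon}; see also \cite{Chill,FM,Rupp}. The following one is \cite[Theorem~1.1]{DRSS}.

\begin{theorem}\label{thm:abstract}
Let $V,Z$ be Banach spaces and $U$ an open subset of an analytic manifold modeled on $V$. Let $\E\colon U\to\R$ and $G\colon U\to Z$ be analytic, and let $u_0\in U$. Assume that
\begin{enumerate}[(i)]
\item $\|\E'(u)\|\le M\|G(u)\|_Z$ on $U$, the norm on the left being taken in a chart;
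\item $G'(u_0)$ has finite dimensional kernel and closed, complemented range.
\end{enumerate}
Then there are $\theta\in(0,\frac12]$ and $C<\infty$ such that
\[
|\E(u)-\E(u_0)|^{1-\theta}\le C\|G(u)\|_Z\qquad\text{for all $u$ near $u_0$.}
\]
\end{theorem}

Our proof streamlines the classical reduction, using Simon's device of adding the projection onto the kernel to obtain an invertible map.

\subsection{The Willmore energy and its flow with free boundary}

Let $S\subset\R^3$ be an embedded real analytic surface without boundary, with unit normal $N$ and second fundamental form $A^S(X,Y)=-\langle X,DN\,Y\rangle$. We consider immersions that meet $S$ orthogonally,
\begin{equation}\label{eq:orth}
f(\partial\Sigma)\subset S,\qquad \langle\nu,N\circ f\rangle=0\quad\text{on }\partial\Sigma .
\end{equation}
Along each component of $\partial\Sigma$, the sign of $N$ is chosen so that $N\circ f=\partial_\eta f$. The associated natural boundary condition, computed by Alessandroni and Kuwert \cite{AK}, is
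\begin{equation}\label{eq:nat}
\partial_\eta H+A^S(\nu,\nu)H=0\quad\text{on }\partial\Sigma .
\end{equation}
Together, \eqref{eq:orth} and \eqref{eq:nat} are the \emph{free boundary conditions}. The main theorem reads as follows.

\begin{theorem}\label{thm:main}
Let $2<p<\infty$ and let $\bar f\colon\Sigma\to\R^3$ be a smooth immersion satisfying \eqref{eq:orth}. There are $\theta\in(0,\frac12]$ and $C,\sigma>0$ such that
\[
|\W(f)-\W(\bar f)|^{1-\theta}\le C\|\nabla\W(f)\|_{L^1(\mathrm d\mu_f)}
\]
whenever $f\in W^{4,2}(\Sigma,\R^3)$ satisfies \eqref{eq:orth}, \eqref{eq:nat} in the trace sense and $\|f-\bar f\|_{W^{2,p}}<\sigma$.
\end{theorem}

In \cite[Theorem~1.3]{DRSS}, closeness is measured in $W^{4,2}$ and the right-hand side is the $L^2(\mathrm d\mu_f)$-norm. That statement follows at once, since $W^{4,2}\hookrightarrow W^{2,p}$ and the area of $f$ is bounded.

The proof in \cite{DRSS} makes the nonlinear conditions \eqref{eq:orth}, \eqref{eq:nat} into an analytic submanifold of $W^{4,2}$. This requires linearizing both boundary operators and solving a fourth order boundary value problem with data in fractional trace spaces. Two further Banach manifolds are used to reparametrize. Three observations remove these steps.
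\begin{enumerate}[(a)]
\item One can write nearby surfaces as graphs of functions $w$ in such a way that \eqref{eq:orth} is \emph{exactly} the homogeneous Neumann condition for $w$. Passing to the graph takes only the finite dimensional inverse function theorem.
\item Condition \eqref{eq:nat} need not be imposed on the function space. If the first variation is kept in weak form, \eqref{eq:nat} enters only in one integration by parts at the end.
\item The energy is $\int h(w)^2$ for a second order operator $h$. Its Hessian is therefore $2h'(0)^*h'(0)$ up to a compact operator, and only the principal part of $h'(0)$ has to be computed.
\end{enumerate}
Graphs with the property in (a) appear in gluing constructions of free boundary minimal surfaces by Kapouleas and Wiygul \cite[Section~5]{KW} and by Carlotto, Schulz and Wiygul \cite{CSW}, where they come from an auxiliary ambient metric. We use a direct formula that makes analyticity evident. It is a variant of the generalized Gaussian coordinates of \cite{Stahl,DRSS}. Weak gradients as in (b) are customary in this subject; see \cite{Chill,FM} and, for elastic curves, \cite[Section~7.5]{AJ}.

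The same coordinates shorten the application to the \emph{free boundary Willmore flow}, that is, the equation $\langle\partial_tf,\nu\rangle=-(\Delta_gH+|A^0|^2H)$ subject to \eqref{eq:orth}, \eqref{eq:nat}. The next statement is \cite[Theorem~1.5 and Corollary~1.6]{DRSS}.

\begin{theorem}\label{thm:flow}
Let $\alpha\in(0,1)$, and let the smooth immersion $\bar f$ be a local $C^4$-minimizer of $\W$ among immersions with \eqref{eq:orth}, \eqref{eq:nat}. There are $\varepsilon,C>0$ and $\beta\in(0,\frac12]$ with the following property. If $f_0\in C^{4,\alpha}$ satisfies \eqref{eq:orth}, \eqref{eq:nat} and $\|f_0-\bar f\|_{C^{4,\alpha}}<\varepsilon$, then some $C^{4,\alpha}$-reparametrization $\tilde f_0$ of $f_0$ is the initial value of a global free boundary Willmore flow. This flow converges smoothly to an immersion $f_\infty$ with \eqref{eq:orth}, \eqref{eq:nat}, and
\[
\nabla\W(f_\infty)=0,\qquad\W(f_\infty)=\W(\bar f),\qquad
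\|\tilde f_0-f_\infty\|_{C^4}\le C\big(\W(f_0)-\W(\bar f)\big)^\beta .
\]
\end{theorem}

Theorems~\ref{thm:abstract}, \ref{thm:main} and \ref{thm:flow} are proved in Sections~\ref{sec:abstract}, \ref{sec:willmore} and \ref{sec:flow}, respectively. The last section is not needed for the main theorem.

\section{The gradient inequality on Banach manifolds}\label{sec:abstract}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Passing to a chart, we take $U\subset V$ and $u_0=0$. We may assume $G(0)=0$, since otherwise the claim follows from continuity. Let $P$ be a bounded projection onto $K=\ker G'(0)$. By (ii), there is $R\in\mathcal L(Z,V)$ with $RG'(0)=I-P$: project onto the range of $G'(0)$, then invert $G'(0)|_{\ker P}$. The analytic map
\[
F(u)=Pu+RG(u)
\]
satisfies $F(0)=0$ and $F'(0)=I$. It thus has an analytic local inverse, and $e=\E\circ F^{-1}$ is analytic near $0$.

For $u$ near $0$, put $z=F(u)$, $k=Pu\in K$ and $\delta=\|G(u)\|_Z\le1$. Then $\|z-k\|\le C\delta$, and $\|e'(z)\|\le C\delta$ by (i). As $e'$ is Lipschitz near $0$, we have $\|e'\|\le C\delta$ on the whole segment from $z$ to $k$. The mean value theorem and \eqref{eq:loj} for $e|_K$ give
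\[
|e(z)-e(k)|\le C\delta^2,\qquad |e(k)-e(0)|^{1-\theta}\le C\delta .
\]
Since $2(1-\theta)\ge1$, we conclude that $|\E(u)-\E(0)|^{1-\theta}=|e(z)-e(0)|^{1-\theta}\le C\delta$.
\end{proof}

\section{The gradient inequality for the Willmore energy with free boundary}\label{sec:willmore}

Fix $\bar f$ and $p$ as in Theorem~\ref{thm:main}. Bars denote geometric quantities of $\bar f$. Function spaces and covariant derivatives on $\Sigma$ refer to $\bar g$. Recall that $W^{4,2}\hookrightarrow C^2$ and that $W^{2,p}\hookrightarrow C^1$ compactly.

\subsection{Coordinates with a linear boundary condition}

\begin{lemma}\label{lem:chart}
There are $\rho>0$ and a smooth map $\Phi\colon\Sigma\times(-\rho,\rho)\to\R^3$ with invertible differential such that:
\begin{enumerate}[(i)]
\item $\Phi(\cdot,0)=\bar f$ and $\kappa:=\langle\partial_r\Phi(\cdot,0),\bar\nu\rangle>0$;
\item $\Phi(x,r)$ extends to a smooth map on $\Sigma\times\{r\in\C:|r|<\rho\}$ that is holomorphic in $r$;
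\item for $w\in C^1(\Sigma)$ with $|w|<\rho$, the immersion $f_w:=\Phi(\cdot,w(\cdot))$ maps $\partial\Sigma$ into $S$, and it satisfies \eqref{eq:orth} if and only if $\partial_{\bar\eta}w=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the points of a collar of $\partial\Sigma$ as $x=(y,s)$, where $y\in\partial\Sigma$, $s\le0$, and $\partial_s=\bar\eta$ at $s=0$. Let $\Pi$ be the normal projection onto $S$, defined near the compact set $\bar f(\partial\Sigma)$. For small $|r|$, set
\[
\gamma(y,r)=\Pi\big(\bar f(y)+r\bar\nu(y)\big),\qquad
\Gamma(x,r)=\gamma(y,r)+sN(\gamma(y,r)).
\]
Since $\bar\nu(y)$ is tangent to $S$, we have $\partial_r\gamma(y,0)=\bar\nu(y)$. After shrinking the collar, $\langle\partial_r\Gamma(\cdot,0),\bar\nu\rangle>0$ on it. Choose a smooth $\chi\colon\Sigma\to[0,1]$, supported in the collar and equal to $1$ near $\partial\Sigma$, and define
\[
\Phi(x,r)=\bar f(x)+(1-\chi(x))\,r\bar\nu(x)+\chi(x)\big(\Gamma(x,r)-\Gamma(x,0)\big).
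\]
Then (i) holds, so $d\Phi$ is invertible if $\rho$ is small. Property (ii) holds for small $\rho$ because the analytic maps $\Pi$ and $N\circ\Pi$ extend holomorphically to a neighborhood of $\bar f(\partial\Sigma)$ in $\C^3$.

At $s=0$ we have $\partial_s\bar f=N\circ\bar f$, and therefore
\begin{equation}\label{eq:bdry}
\Phi=\gamma\in S,\qquad \partial_s\Phi=N(\gamma)\qquad\text{on }\partial\Sigma\times(-\rho,\rho).
\end{equation}
Along $\partial\Sigma$ this gives $\partial_yf_w=\partial_y\gamma+(\partial_yw)\partial_r\gamma$ and $\partial_sf_w=N+(\partial_sw)\partial_r\gamma$. Hence
\[
\langle\partial_yf_w\times\partial_sf_w,N\rangle=(\partial_sw)\det(\partial_y\gamma,\partial_r\gamma,N).
\]
The determinant is nonzero, as its columns are the partial derivatives of $\Phi$. This proves (iii).
\end{proof}

\begin{lemma}\label{lem:graph}
For every $\varepsilon>0$ there is $\sigma>0$ with the following property. If $f\in C^2(\Sigma,\R^3)$, $f(\partial\Sigma)\subset S$ and $\|f-\bar f\|_{W^{2,p}}<\sigma$, then $f=f_w\circ\psi$ for a $C^2$-diffeomorphism $\psi$ of $\Sigma$ and some $w\in C^2(\Sigma)$ with $\|w\|_{W^{2,p}}<\varepsilon$. The same holds with $C^{4,\alpha}$ in place of both $C^2$ and $W^{2,p}$.
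\end{lemma}

\begin{proof}
Let $\hat\Sigma\supset\Sigma$ be the double of $\Sigma$, and extend $\Phi$ smoothly to a neighborhood of $\Sigma\times\{0\}$ in $\hat\Sigma\times\R$. Invert $\Phi$ near each point $(x,0)$. By compactness, we obtain $\rho'>0$ and a smooth map $\Theta(x,z)\in\hat\Sigma\times\R$, defined for $x\in\Sigma$ and $|z-\bar f(x)|<\rho'$, with
\[
\Phi(\Theta(x,z))=z,\qquad\Theta(x,\bar f(x))=(x,0).
\]
By \eqref{eq:bdry}, $\Phi$ restricts to a local diffeomorphism from $\partial\Sigma\times(-\rho,\rho)$ to the embedded surface $S$. So if $\rho'$ is small, $\Theta(x,z)\in\partial\Sigma\times\R$ whenever $x\in\partial\Sigma$ and $z\in S$.

Define $(\psi(x),u(x))=\Theta(x,f(x))$. These maps are $C^2$, and $(\psi,u)\to(\mathrm{id},0)$ in $W^{2,p}$, hence in $C^1$, as $f\to\bar f$ in $W^{2,p}$. For small $\sigma$, the map $\psi\colon\Sigma\to\hat\Sigma$ is thus an embedding. It sends each boundary circle into, hence onto, itself. Consequently $\psi(\Sigma\setminus\partial\Sigma)$ is open and closed in $\hat\Sigma\setminus\partial\Sigma$. As $\psi$ is close to the identity, this set is $\Sigma\setminus\partial\Sigma$, and $\psi$ is a diffeomorphism of $\Sigma$.

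With $w=u\circ\psi^{-1}$ we have $f=f_w\circ\psi$. The chain rule gives
\[
|\nabla w|\circ\psi\le C|\nabla u|,\qquad|\nabla^2w|\circ\psi\le C\big(|\nabla^2u|+|\nabla u|\,|\nabla^2\psi|\big),
\]
so $\|w\|_{W^{2,p}}\le C\|u\|_{W^{2,p}}<\varepsilon$ for small $\sigma$. In the H\"older case, $u\to0$ in $C^{4,\alpha}$ while $\psi^{-1}$ stays bounded in $C^{4,\alpha}$, and the conclusion is the same.
\end{proof}

\subsection{The energy in these coordinates}

For $1<m<\infty$, let
\[
V_m=\{w\in W^{2,m}(\Sigma):\partial_{\bar\eta}w=0\}.
\]
We use the classical $L^m$-theory of the Neumann problem \cite{ADN}, \cite[Part~I]{Weh}: \emph{the kernel of $\Delta_{\bar g}\colon V_m\to L^m$ consists of the locally constant functions, and its range consists of the functions with mean zero on each component of $\Sigma$.} In particular, this operator is Fredholm.

Put $q=p/(p-1)\in(1,2)$. Since $L^p$ is dense in $L^q$, the same result shows that $V_p$ is dense in $V_q$.

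\begin{proposition}\label{prop:energy}
On a neighborhood $U$ of $0$ in $V_p$, the function $\E(w)=\W(f_w)$ is analytic. There is an analytic map $G\colon U\to V_q^*$ such that $G(w)\varphi=\E'(w)\varphi$ for $\varphi\in V_p$, and $G'(0)\colon V_p\to V_q^*$ is Fredholm.
\end{proposition}

\begin{proof}
We have
\[
\E(w)=\int_\Sigma h(w)^2\dd\bar\mu,\qquad h(w):=\frac12H_{f_w}\Big(\frac{\mathrm d\mu_{f_w}}{\mathrm d\bar\mu}\Big)^{1/2}.
\]
Write $jw=(w,\nabla w)$. In local coordinates, $\partial_if_w$ and $\partial_{ik}f_w-(\partial_{ik}w)\partial_r\Phi(\cdot,w)$ depend only on $(x,jw)$. Therefore
\[
h(w)=a(x,jw):\nabla^2w+b(x,jw),\qquad a(x,0)=\tfrac12\kappa\,\bar g^{-1}.
\]
The coefficients $a,b$ are built from $\nabla w$ and derivatives of $\Phi$ by sums, products, and real powers of quantities that are positive at $jw=0$. By Lemma~\ref{lem:chart}(ii), they are smooth, and holomorphic in the second argument on a complex ball whose radius is independent of $x$. By Cauchy's estimates, their Taylor series in that argument converge geometrically, uniformly in $x$. So $w\mapsto a(\cdot,jw)$ and $w\mapsto b(\cdot,jw)$ are analytic from a neighborhood of $0$ in $C^1$ to $C^0$. The same holds for the derivatives $Da,Db$ in the second argument.

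It follows that $h\colon U\to L^p$ and $\E$ are analytic. The derivative $h'(w)$ is the operator
\[
L(w)\varphi=a(x,jw):\nabla^2\varphi+c(w)\cdot j\varphi,
\]
where $c(w)=Da(x,jw):\nabla^2w+Db(x,jw)$ defines an analytic map $c\colon U\to L^p$.

Let $\frac1m=\frac1q-\frac1p$. As $p>2$, we have $\frac1m>\frac1q-\frac12$, so $j\colon V_q\to L^m$ is compact by Rellich's theorem. By H\"older's inequality, $L$ is also analytic as a map $U\to\mathcal L(V_q,L^q)$. Hence
\[
G(w)\varphi:=2\int_\Sigma h(w)\,L(w)\varphi\dd\bar\mu,\qquad\varphi\in V_q,
\]
defines an analytic map $G\colon U\to V_q^*$, and $G(w)$ extends $\E'(w)$.

The product rule gives $G'(0)=2L(0)^*L(0)+T$, where
\[
(Tv)\varphi=2\int_\Sigma h(0)\Big[\big(Da(x,0)\,jv\big):\nabla^2\varphi+\big(c'(0)v\big)\cdot j\varphi\Big]\dd\bar\mu .
\]
The operator $T$ is compact. Indeed, its first part factors through the compact embedding $V_p\hookrightarrow C^1$, and its second part through the adjoint of $j\colon V_q\to L^m$.

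Finally, $L(0)$ equals $\frac12\kappa\Delta_{\bar g}$ up to lower order terms with smooth coefficients. It is thus Fredholm both from $V_p$ to $L^p$ and from $V_q$ to $L^q$. The adjoint $L(0)^*\colon L^p\to V_q^*$ of the latter operator is Fredholm as well, and hence so is $G'(0)$.
\end{proof}

\subsection{The natural boundary condition and the proof of the inequality}

The following computation is due to \cite{AK}. We include it for completeness.

\begin{lemma}\label{lem:variation}
Let $t\mapsto f_t$ be a $C^1$-curve in $W^{2,p}$ of immersions satisfying \eqref{eq:orth}. Suppose that $f=f_0$ lies in $W^{4,2}$ and satisfies \eqref{eq:nat}. Then, with $X=\partial_tf_t|_{t=0}$,
\[
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\W(f_t)=\int_\Sigma\langle\nabla\W(f),X\rangle\dd\mu .
\]
\end{lemma}

\begin{proof}
Let $v=\langle X,\nu\rangle$. The normal part of $X$ changes $H$ by $\Delta_gv+|A|^2v$ and $\mathrm d\mu$ by $-Hv\dd\mu$. The tangential part contributes a divergence. Green's formula gives
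\[
\W'(f)X=\int_\Sigma\langle\nabla\W(f),X\rangle\dd\mu
+\frac12\int_{\partial\Sigma}\Big(H\partial_\eta v-v\,\partial_\eta H+\frac12H^2\langle X,\partial_\eta f\rangle\Big).
\]
This identity involves no boundary condition. Both sides are continuous in $(f,X)\in W^{4,2}\times W^{2,p}$, so it extends from smooth pairs by density.

On $\partial\Sigma$, the field $X$ is tangent to $S$. Hence $\langle X,\partial_\eta f\rangle=0$ and $X=v\nu+\lambda\,\partial_\tau f$, where $\tau$ is the unit tangent of $\partial\Sigma$. Differentiate $\langle\nu,N\circ f\rangle=0$ in $t$ and along $\tau$. Using $N\circ f=\partial_\eta f$ and $\langle\partial_t\nu,\partial_\eta f\rangle=-\langle\nu,\partial_\eta X\rangle$, we get
\[
\langle\nu,\partial_\eta X\rangle=-A^S(\nu,X),\qquad A(\tau,\eta)=-A^S(\nu,\partial_\tau f).
\]
Thus $\partial_\eta v=\langle\nu,\partial_\eta X\rangle-\lambda A(\tau,\eta)=-A^S(\nu,\nu)v$, and the boundary integrand vanishes by \eqref{eq:nat}.
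\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:energy}, Theorem~\ref{thm:abstract} applies with $V=V_p$ and $Z=V_q^*$. Its hypothesis (i) holds because $V_p\hookrightarrow V_q$. So
\begin{equation}\label{eq:weak}
|\W(f_w)-\W(\bar f)|^{1-\theta}\le C\|G(w)\|_{V_q^*}\qquad\text{for all small }w\in V_p .
\end{equation}
Let $f$ be as in the theorem, with $\sigma$ small. By Lemmas~\ref{lem:graph} and \ref{lem:chart}(iii), $f=f_w\circ\psi$ for some $w\in V_p$ to which \eqref{eq:weak} applies.

For $\varphi\in V_p$, the immersions $f_t=f_{w+t\varphi}\circ\psi$ satisfy \eqref{eq:orth}, again by Lemma~\ref{lem:chart}(iii). They form a $C^1$-curve in $W^{2,p}$ with energy $\E(w+t\varphi)$ and initial velocity $X=(\varphi\,\partial_r\Phi(\cdot,w))\circ\psi$. Lemma~\ref{lem:variation} and the embedding $W^{2,q}\hookrightarrow C^0$ yield
\[
|G(w)\varphi|=\Big|\int_\Sigma\langle\nabla\W(f),X\rangle\dd\mu_f\Big|
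\le C\|\nabla\W(f)\|_{L^1(\mathrm d\mu_f)}\|\varphi\|_{W^{2,q}} .
\]
As $V_p$ is dense in $V_q$, this bounds the right-hand side of \eqref{eq:weak} by $C\|\nabla\W(f)\|_{L^1(\mathrm d\mu_f)}$. Since $\W(f)=\W(f_w)$, the proof is complete.
\end{proof}

\section{Stability under the flow}\label{sec:flow}

Let $\bar f$ be as in Theorem~\ref{thm:flow}. Interior variations preserve the boundary conditions, so $\nabla\W(\bar f)=0$. We write $\mathcal H^l$ for the parabolic H\"older class $C^{l/4,l}$, on $\Sigma$ or on $\partial\Sigma$.

\subsection{The flow as a Neumann problem}

If $\partial_{\bar\eta}w=0$, then by \eqref{eq:bdry} the conormal of $f_w$ is $\bar\eta$. Divide the flow equation and \eqref{eq:nat} by $\langle\partial_r\Phi(\cdot,w),\nu_{f_w}\rangle$, which is positive for small $w$. Then $f_{w(t)}$ is a free boundary Willmore flow exactly when
\begin{equation}\label{eq:pde}
\partial_tw+Q(w)=0\ \text{ in }\Sigma,\qquad\partial_{\bar\eta}w=0,\quad B(w)=0\ \text{ on }\partial\Sigma .
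\end{equation}
Here, with $g=g_{f_w}$ and smooth functions $Q_0,B_0$,
\begin{align*}
Q(w)&=g^{ij}g^{kl}\nabla^4_{ijkl}w+Q_0(x,w,\nabla w,\nabla^2w,\nabla^3w),\\
B(w)&=\bar\eta^ig^{kl}\nabla^3_{ikl}w+B_0(x,w,\nabla w,\nabla^2w),
\end{align*}
and $Q(0)=0$, $B(0)=0$.

Linear problems with these principal parts satisfy the complementing condition. Indeed, freezing the coefficients leads to $\lambda v+(\partial_s^2-k^2)^2v=0$ on a half-line, with $v'(0)=v'''(0)=0$, $\operatorname{Re}\lambda\ge0$ and $(\lambda,k)\ne(0,0)$. A decaying solution extends evenly to a solution on $\R$, whose Fourier transform must vanish.

We may therefore use Solonnikov's theorem \cite[Theorem~4.9]{Sol}, localized to $\Sigma$ as usual (see also \cite{Metsch}). \emph{Let $l>4$ be a non-integer. Consider a linear problem with these principal parts on a compact time interval, with interior coefficients in $\mathcal H^{l-4}$ and coefficients of the third order boundary operator in $\mathcal H^{l-3}$. For a right-hand side in $\mathcal H^{l-4}$, boundary data in $\mathcal H^{l-1}\times\mathcal H^{l-3}$ and an initial value in $C^l$ that are compatible, there is a unique solution in $\mathcal H^l$. Its norm is controlled by those of the data.} For $l<5$, compatibility means that the initial value satisfies both boundary conditions at the initial time. Data that vanish near the initial time are compatible for every $l$.

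\begin{lemma}\label{lem:local}
There is $\varepsilon_0>0$ such that every $w_0$ with $\|w_0\|_{C^{4,\alpha}}<\varepsilon_0$, $\partial_{\bar\eta}w_0=0$ and $B(w_0)=0$ is the initial value of a solution of \eqref{eq:pde} on $[0,1]$ with $\|w\|_{\mathcal H^{4+\alpha}}\le C\|w_0\|_{C^{4,\alpha}}$. Any solution on $[0,1]$ with sufficiently small $\mathcal H^{4+\alpha}$-norm is smooth for $t>0$ and satisfies $\|w(1)\|_{C^k}\le C_k$ for all $k$, with $C_k$ independent of $w$.
\end{lemma}

\begin{proof}
The map $w\mapsto\big(\partial_tw+Q(w),\,B(w)-B(w(0)),\,w(0)\big)$ is $C^1$ near $0$ from the Banach space $\{w\in\mathcal H^{4+\alpha}:\partial_{\bar\eta}w=0\}$ to
\[
\mathcal H^\alpha\times\{b\in\mathcal H^{1+\alpha}:b(0)=0\}\times\{v_0\in C^{4,\alpha}:\partial_{\bar\eta}v_0=0\}.
\]
Its derivative at $0$ is an isomorphism. Inverting it means solving the linearized problem with initial value $v_0$ and boundary data $(0,\,b+B'(0)v_0)$, and these are compatible. The inverse function theorem at $(0,0,w_0)$ gives the first claim.

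Suppose $w$ is bounded in $\mathcal H^l$ on $[t_0,1]$. Then $g$, $Q_0$ and $B_0$, evaluated along $w$, are bounded in $\mathcal H^{l-1}$, $\mathcal H^{l-3}$ and $\mathcal H^{l-2}$, respectively. If $\zeta(t)$ is smooth and vanishes near $t_0$, then $\zeta w$ solves a linear problem to which Solonnikov's theorem applies with exponent $l+1$. By uniqueness, $\zeta w$ is bounded in $\mathcal H^{l+1}$. Induction gives the second claim.
\end{proof}

\subsection{Global existence and convergence}

The remaining argument is the standard one of \cite{Simon,CFS}.

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
By Lemma~\ref{lem:graph}, $f_0$ has a reparametrization $\tilde f_0=f_{w_0}$, where $\|w_0\|_{C^{4,\alpha}}$ is as small as we wish. Decrease $\varepsilon_0$ so that the solutions from Lemma~\ref{lem:local} remain in a neighborhood in which Theorem~\ref{thm:main} applies and $\bar f$ is minimizing.

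Suppose that $n$ successive applications of Lemma~\ref{lem:local} have produced a solution on $[0,n]$. By \eqref{eq:pde}, the time derivatives match at integer times. So $w$ is small in $\mathcal H^{4+\alpha}$ on every interval of length one. It is therefore smooth for $t>0$, and $\|w(t)\|_{C^k}\le C_k$ for $1\le t\le n$.

Let $D(t)=\W(f_{w(t)})-\W(\bar f)\ge0$. By Lemma~\ref{lem:variation}, $D'=-2\|\nabla\W\|_{L^2(\mathrm d\mu)}^2$, and $|\partial_tw|\le C|\nabla\W|$. While $D>0$, Theorem~\ref{thm:main} gives $\|\partial_tw\|_{L^2}\le-C(D^\theta)'$. Once $D$ vanishes, $w$ is stationary. Hence
\begin{equation}\label{eq:length}
\int_0^n\|\partial_tw\|_{L^2}\dd t\le CD(0)^\theta ,
\end{equation}
with $C$ independent of $n$. Thus $w(n)$ is bounded in $C^5$ and small in $L^2$. By interpolation, $\|w(n)\|_{C^{4,\alpha}}<\varepsilon_0$ if $\varepsilon$ is small enough, independently of $n$. The solution therefore continues for all times.

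By \eqref{eq:length} and the $C^k$-bounds, $w(t)$ converges smoothly to some $w_\infty$ that satisfies the boundary conditions and $Q(w_\infty)=0$. Put $f_\infty=f_{w_\infty}$. Theorem~\ref{thm:main} gives $\W(f_\infty)=\W(\bar f)$. Finally, $w_0-w_\infty$ is bounded in $C^{4,\alpha}$, so for some $\vartheta\in(0,1)$, interpolation and \eqref{eq:length} yield
\[
\|\tilde f_0-f_\infty\|_{C^4}\le C\|w_0-w_\infty\|_{C^4}\le C\|w_0-w_\infty\|_{L^2}^{\vartheta}\le CD(0)^{\vartheta\theta}.\qedhere
\]
\end{proof}

\end{document}
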